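\documentclass[a4paper]{lipics-v2021}

\title{A Short Proof of the Trichotomy for Dynamic Membership to Regular Languages}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Dynamic Membership Trichotomy}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation $\rightarrow$ Formal languages and automata theory}
\keywords{regular language, dynamic membership, finite semigroup, local monoid}
\hideLIPIcs
\nolinenumbers

\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SG}{\mathbf{SG}}
\newcommand{\ZG}{\mathbf{ZG}}
\newcommand{\LZG}{\mathbf{LZG}}
\newcommand{\QSG}{\mathbf{QSG}}
\newcommand{\QLZG}{\mathbf{QLZG}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

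\maketitle

\begin{abstract}
  Amarilli, Jachiet, and Paperman classified the cost of maintaining whether a
  word of length~$n$ belongs to a fixed regular language while its letters are
  overwritten. The cost is $O(1)$ for the class $\QLZG$, it is
  $O(\log \log n)$ for the larger class $\QSG$, and it is
  $\Theta(\log n / \log \log n)$ for all other languages. Moreover, the
  languages of $\QSG \setminus \QLZG$ are at least as hard as the prefix-$U_1$
  problem. Their two algorithms rest respectively on the locality of the
  variety~$\ZG$, which is the subject of a separate 31-page article, and on a
  case analysis in Rees matrix semigroups.

  We give a short proof of the whole theorem that needs neither. Both of our
  algorithms turn the word into a path between idempotents, and use the fact
  that a central loop can be moved to any other visit of its vertex. The only
  results that we import are van Emde Boas trees and the Fredman--Saks lower
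  bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a fixed regular language, say $L = (ab)^*$, and a word stored in an
array, say $w = abbb$. A user overwrites letters of~$w$ one at a time and wants
to know, after each change, whether $w \in L$. Writing $a$ at the third position
turns the answer to yes, and then writing $a$ at the second position turns it
back to no. The \emph{dynamic membership problem} asks for a data structure,
built in linear time, that gives these answers quickly. For this particular
language, constant time is enough, as we can count the positions that hold the
wrong letter. For other languages, it provably is not.

\subparagraph*{The trichotomy and its known proof.}
Skovbjerg Frandsen, Miltersen, and Skyum~\cite{FMS} studied the algebraic
version of the problem, where one maintains a product of $n$ elements of a
finite monoid. They obtained time $O(\log n / \log \log n)$ for all monoids with
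a matching lower bound for some of them, time $O(\log \log n)$ for group-free
monoids, and time $O(1)$ for commutative monoids. Amarilli, Jachiet, and
Paperman~\cite{AJP} extended this to a classification of all regular languages.
It involves two classes $\QLZG \subseteq \QSG$ and a weak priority queue problem
called prefix-$U_1$, all of which are defined in Section~\ref{sec:prelim}.

\begin{thm}[{\cite[Theorem~1.1]{AJP}}]
  \label{thm:main}
  On the unit-cost RAM with cells of logarithmic size, dynamic membership to a
  fixed regular language~$L$ under letter substitutions has the following
  complexity on words of length~$n$.
  \begin{itemize}
    \item For $L \in \QLZG$, it is $O(1)$.
    \item For $L \in \QSG \setminus \QLZG$, it is $O(\log \log n)$, and an
      $O(1)$ solution would yield an $O(1)$ solution to prefix-$U_1$.
    \item For $L \notin \QSG$, it is $\Theta(\log n / \log \log n)$.
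  \end{itemize}
\end{thm}

The difficulty lies in the first two upper bounds. The $O(\log \log n)$
algorithm of~\cite{AJP} removes the $\mathcal{J}$-classes of a semigroup one by
one, with separate treatments for regular and non-regular classes. For a regular
class, it passes to a Rees matrix representation and maintains maximal runs of
letters, going through the many ways in which an update can split or merge them.
The $O(1)$ algorithm is derived from two structure theorems of Amarilli and
Paperman~\cite{AP}: a decomposition of the variety $\ZG$ as a join, and the
locality theorem $\LZG = \ZG * \D$. The latter is proved with Straubing's delay
theorem followed by two nested inductions on paths. Later work has carried parts
of the classification over to trees~\cite{ABJP} and applied it to infix
enumeration~\cite{ADS}, but we know of no other proof of Theorem~\ref{thm:main}.

\subparagraph*{Our contributions.}
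We prove Theorem~\ref{thm:main} in full, with deterministic algorithms,
worst-case bounds, and linear preprocessing and memory. We use no result
of~\cite{AJP} or~\cite{AP}, and no structure theory of semigroups. We work with
semigroups from the start, without a preliminary study of monoids.

Both algorithms begin with the same step, given in Section~\ref{sec:paths}: the
word is cut into short chunks and becomes a path whose vertices are idempotents.
In Section~\ref{sec:sg}, we obtain the $O(\log \log n)$ bound by deleting the
invertible loops at one well-chosen vertex and remembering only their product.
What remains is a word over a smaller semigroup, so a single induction step
suffices and there are no runs to maintain. In Section~\ref{sec:zg}, we obtain
the $O(1)$ bound from an explicit formula for the value of the path, which
replaces both structure theorems. The lower bounds take a few lines each and are
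given next to the corresponding algorithms. Section~\ref{sec:languages}
transfers the results to languages, and Section~\ref{sec:extensions} concludes.

\subparagraph*{Ideas taken from earlier work.}
Viewing words as paths between idempotents is the classical device behind the
delay theorem~\cite{Straubing,Tilson}. From~\cite{AJP} we take words with gaps,
the grouping of letters in blocks of bounded size, the plan of removing a
maximal $\mathcal{J}$-class while moving group elements around, and unsorted
occurrence lists. From~\cite{AP} we take the separation of rare and frequent
arrows by a wide margin, and the idea of inserting loops of frequent arrows;
Lemma~\ref{lem:saturate} is a variant of their loop insertion lemma. Routing
arrows through a base vertex is the usual way to reduce a connected groupoid to
a group. The general algorithm, the two lower-bound reductions, and the transfer
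to languages follow~\cite{FMS,AJP}, and we reprove them for completeness. What
is new is the induction step of Section~\ref{sec:sg}, and the direct route to
the formula of Section~\ref{sec:zg}.

\section{Preliminaries and Problem Statement}
\label{sec:prelim}

\subparagraph*{Computation model.}
We use the unit-cost RAM with cells of $\Theta(\log n)$ bits. A data structure
is built from an input word in linear time, and then receives updates and
queries. Its \emph{complexity} is the worst-case time of an operation on words
of length at most~$n$. The language or semigroup is always fixed. A problem
\emph{reduces} to another if it can be solved with constantly many structures
for the other problem, on words of length $O(n)$, so that each operation costs
$O(1)$ time plus $O(1)$ operations on these structures.

\subparagraph*{Semigroups.}
All semigroups are finite, except for free monoids. Given a semigroup~$S$, we
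fix an integer $\omega \geq 2$ such that $x^\omega$ is idempotent for all
$x \in S$. For each idempotent~$e$, the set $eSe$ is a monoid with identity~$e$,
called a \emph{local monoid}. An element of a monoid is \emph{central} if it
commutes with all elements of that monoid, and is a \emph{unit} if it is
invertible. In a finite monoid, every factor of the identity is a unit. The two
classes of interest are as follows:
\begin{itemize}
  \item $S$ is in $\SG$ if $x^{\omega+1} y x^\omega = x^\omega y x^{\omega+1}$
    for all $x, y \in S$;
  \item $S$ is in $\LZG$ if each local monoid $eSe$ is in $\ZG$, that is, if
    $x^{\omega+1}$ is central in $eSe$ for all $x \in eSe$.
\end{itemize}
Let $L \subseteq \Sigma^*$ be a regular language and let $\eta$ be its syntactic
morphism: we have $\eta(u) = \eta(v)$ iff, for all words $p$ and $q$, the
conditions $puq \in L$ and $pvq \in L$ are equivalent. Let $s \geq 1$ be the
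least integer such that $\eta(\Sigma^s) = \eta(\Sigma^{2s})$. Then
$\eta(\Sigma^s)$ is a semigroup, called the \emph{stable semigroup} of~$L$. The
language is in $\QSG$ (resp., $\QLZG$) if its stable semigroup is in $\SG$
(resp., $\LZG$).

\subparagraph*{Problem statement.}
An \emph{update} overwrites one letter of the word. In the \emph{dynamic
membership problem} for~$L$, a query asks whether the word is in~$L$. In the
\emph{dynamic word problem} for a semigroup~$S$, the word is a non-empty
sequence of elements of~$S$, and a query asks for their product.

\subparagraph*{Hard problems.}
For a monoid~$M$, the problem \emph{prefix-$M$} is the variant of the dynamic
word problem where a query gives a position~$j$ and asks for the product of the
first $j$ letters. We use it for the multiplicative monoid $U_1 = \{0,1\}$ and
for the cyclic groups~$\ZZ_d$. It is conjectured in~\cite{AJP} that prefix-$U_1$
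has no $O(1)$ solution. For cyclic groups, we have:

\begin{thm}[Fredman and Saks~\cite{FS}; see also~\cite{FMS}]
  \label{thm:fs}
  For each fixed $d \geq 2$, prefix-$\ZZ_d$ has complexity
  $\Omega(\log n / \log \log n)$, even in the cell probe model with
  $O(\log n)$-bit cells.
\end{thm}

\subparagraph*{General algorithms.}
A van Emde Boas tree~\cite{vEB} maintains a subset of $\{1, \ldots, n\}$ under
insertions, deletions, and predecessor and successor queries, in worst-case time
$O(\log \log n)$ per operation, after an initialization in time
$O(n \log \log n)$. It is standard that such a \emph{predecessor structure} can
be built for any initial subset in time and space $O(n)$. To do so, split the
positions into buckets of size $\lceil \log \log n \rceil$, store the indices of
the non-empty buckets in the tree, and search within a bucket by scanning it. We
also need the following bound.

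\begin{prp}[\cite{FMS}]
  \label{prp:general}
  Every semigroup $S$ has a dynamic word problem in $O(\log n / \log \log n)$.
\end{prp}

\begin{proof}
  Adjoin an identity to~$S$ for padding, and choose $B = \Theta(\log n)$ with
  $(\card{S}+1)^B \leq \sqrt{n}$. Tabulate the products of all $B$-tuples of
  elements, in time $o(n)$. Place the letters at the leaves of a balanced
  $B$-ary tree. Each node stores the product of the letters below it, and also
  the tuple of the products of its children, packed in one cell. With the table,
  an update spends $O(1)$ time at each of the $O(\log n / \log \log n)$
  ancestors of its leaf. A query reads the root.
\end{proof}

\section{From Words to Paths}
\label{sec:paths}

Fix a semigroup~$S$. We consider the finite directed graph whose vertices are
the idempotents of~$S$, and which has an \emph{arrow} $(e, x, f)$ from $e$
to~$f$ with \emph{label}~$x$ for each $x \in eSf$. The \emph{value} $[\pi]$ of a
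path~$\pi$ is the product of its labels, and the empty path at~$e$ has
value~$e$. A path from $e$ to~$f$ thus has its value in $eSf$. A \emph{loop
at~$e$} is a path from $e$ to~$e$.

A \emph{visit} of~$e$ in~$\pi$ is a factorization $\pi = \pi_1 \pi_2$ where
$\pi_1$ ends at~$e$; either factor may be empty. To \emph{insert} a
loop~$\lambda$ at this visit is to form the path $\pi_1 \lambda \pi_2$. To
insert an element $z \in eSe$ is to insert the arrow $(e, z, e)$, which we also
write~$z$. Both algorithms rely on the following observation.

\begin{lem}
  \label{lem:move}
  If $z$ is central in $eSe$, then inserting $z$ in a path gives the same value
  at all visits of~$e$.
\end{lem}

\begin{proof}
  The part of the path between two visits of~$e$ has its value in $eSe$, so this
  value commutes with~$z$.
\end{proof}

We now explain how paths arise. Let $N = \card{S} + 1$, and call \emph{chunk} a
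word over~$S$ whose length is between $N$ and $2N-1$. Every word of length at
least~$N$ can be cut into chunks.

\begin{lem}
  \label{lem:chunk}
  The product of a chunk belongs to $SeS$ for some idempotent~$e$.
\end{lem}

\begin{proof}
  Two distinct non-empty prefixes of the chunk have the same product. Hence the
  product of the chunk can be written $pq$, where $p, q \in S$ and $p = px$ for
  some $x \in S$. It is then equal to $p x^\omega q$.
\end{proof}

For each element $a$ that is the product of a chunk, fix a factorization
$a = p_a e_a q_a$ with $e_a$ idempotent. Suppose that a word~$w$ is cut into
chunks with products $a_1, \ldots, a_m$, and write $p_i e_i q_i$ for the
factorization of~$a_i$. The \emph{path of~$w$} is the path $\pi$ that starts
at~$e_1$ and whose $i$-th arrow, for $1 \leq i < m$, is
$(e_i,\; e_i q_i p_{i+1} e_{i+1},\; e_{i+1})$. As the $e_i$ are idempotent, we
have
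\begin{equation}
  \label{eq:path}
  a_1 \cdots a_m = p_1 \, [\pi] \, q_m .
\end{equation}
So it suffices to maintain $[\pi]$. Note that each arrow depends only on two
consecutive chunks.

\section{Dynamic Word Problem for Semigroups in $\SG$}
\label{sec:sg}

We first restate the equation of~$\SG$ in terms of centrality.

\begin{lem}
  \label{lem:units}
  A semigroup $S$ is in $\SG$ iff, in each local monoid of~$S$, all units are
  central.
\end{lem}

\begin{proof}
  A unit $g$ of $eSe$ satisfies $g^\omega = e$ and $g^{\omega+1} = g$. For
  $y \in eSe$, the equation of $\SG$ applied to $g$ and~$y$ therefore reads
  $gy = yg$. Conversely, let $x, y \in S$ and $e = x^\omega$. Then
  $x^{\omega+1}$ is a unit of $eSe$, and the equation for $x$ and~$y$ says that
  this unit commutes with $eye$.
\end{proof}

As units satisfy $g = g^{\omega+1}$, this shows in particular that
$\LZG \subseteq \SG$.

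\subparagraph*{Lower bound.}
A unit that is not central lets us compute prefix sums.

\begin{thm}
  \label{thm:lbsg}
  If $S \notin \SG$, then prefix-$\ZZ_d$ reduces to the dynamic word problem
  for~$S$, for some $d \geq 2$.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:units}, some local monoid $eSe$ contains a unit~$g$ and an
  element~$y$ such that $gy \neq yg$. The integers $k$ with $g^k y = y g^k$ form
  a subgroup $d\ZZ$ of~$\ZZ$. It contains $\omega$ but not~$1$, so $d \geq 2$.
  We have $g^i y g^{-i} = g^{i'} y g^{-i'}$ iff $i \equiv i' \pmod d$.

  Represent $c_1, \ldots, c_n \in \{0, \ldots, d-1\}$ by the word
  $g^{c_1}\, e\, g^{c_2}\, e \cdots g^{c_n}\, e$ of length~$2n$, where
  $g^0 = e$. To find $i = c_1 + \cdots + c_j$ modulo~$d$, first query the
  product~$h$ of this word, which is a unit. Then write $y$ at position~$2j$,
  query again, and restore the letter~$e$. The second answer is
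  $g^i y g^{-i} h$. Together with~$h$, it determines $i$ modulo~$d$.
\end{proof}

\subparagraph*{Upper bound.}
The rest of the section proves:

\begin{thm}
  \label{thm:ubsg}
  Every semigroup $S \in \SG$ has a dynamic word problem in $O(\log \log n)$.
\end{thm}

We prove this more generally for \emph{gapped words}. A gapped word is an array
of $n$ cells, each of which is blank or holds an element of~$S$, and it stands
for the word formed by its non-blank cells. An update writes a letter or a blank
in a cell. A query returns the product of the word, or reports that the word is
empty. We proceed by induction on~$\card{S}$, starting from the empty semigroup,
for which there is nothing to do.

Let $S$ be non-empty. Among its idempotents, choose $e$ such that $SeS$ is
maximal for inclusion. Let $G$ be the group of units of $eSe$, and let
\[
  I = \{ x \in S \mid e \notin SxS \}.
\]
The set $I$ is a possibly empty ideal, i.e., $SI \subseteq I$ and
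$IS \subseteq I$, and it does not contain~$e$. It is thus a smaller semigroup
of~$\SG$, to which the induction hypothesis applies. In the factorizations
$a = p_a e_a q_a$ of Section~\ref{sec:paths}, we choose $e_a = e$ whenever
$a \in SeS$.

\begin{lem}
  \label{lem:dichotomy}
  In the path of a word, every arrow whose label is not in~$I$ has the form
  $(e, x, e)$ with $x \in G$.
\end{lem}

\begin{proof}
  Let $(e_a, x, e_{a'})$ be such an arrow. As $x = e_a x$ and $I$ is an ideal,
  we have $e_a \notin I$. Hence $SeS \subseteq S e_a S$, and equality holds by
  maximality. It follows that $a \in SeS$, so $e_a = e$. In the same way,
  $e_{a'} = e$, and therefore $x \in eSe$. As $x \notin I$, there are
  $u, v \in S$ with $e = uxv$. Then $e = (eue)\, x\, (eve)$, so $x$ is a unit
  of~$eSe$.
\end{proof}

We call these arrows the \emph{unit arrows}. Deleting them from a path~$\pi$
leaves a path~$\pi'$ with the same endpoints, whose labels are all in~$I$. Let
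$g \in G$ be the product of the deleted labels, with $g = e$ if there are none.
These labels are central in $eSe$ by Lemma~\ref{lem:units}, so
Lemma~\ref{lem:move} lets us gather them at one place:
\begin{equation}
  \label{eq:gather}
  \text{inserting $g$ in $\pi'$ at any visit of $e$ gives a path of value $[\pi]$.}
\end{equation}

\subparagraph*{The data structure.}
We keep the non-blank positions in a predecessor structure. A word with fewer
than $N$ letters has no chunks, and we evaluate it directly when queried. A
longer word is kept cut into chunks, with a mark on the first position of each
chunk. Let $\pi$ be its path. We assign each arrow of~$\pi$ to the first
position of the left one of its two chunks. We maintain:
\begin{enumerate}
  \item the structure given by the induction hypothesis, on the gapped word
    over~$I$ that holds the labels of~$\pi'$ at their assigned positions;
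  \item the product $g$ of the labels of the unit arrows;
  \item a predecessor structure with the positions of the arrows of~$\pi'$ that
    start at~$e$.
\end{enumerate}
All of this is built in time and space $O(n)$ by scanning the array.

\subparagraph*{Updates.}
If there is at most one chunk, then the word has bounded length, and we cut it
anew after the update. Otherwise, the update changes a single chunk, if we agree
that a new letter joins the chunk of one of its neighbors. We merge this chunk
with an adjacent one. This gives between $2N-1$ and $4N-1$ letters, which we cut
into chunks again.

In both cases $O(1)$ arrows are removed or added, and we find them with $O(1)$
predecessor and successor queries. For an arrow with label in~$I$, we update
items 1 and~3. For a unit arrow, we multiply $g$ by its label when it is added,
and by the inverse of its label when it is removed. This is correct because $G$
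is commutative, by Lemma~\ref{lem:units}.

\subparagraph*{Queries.}
Item~1 gives us $[\pi']$, which is just the initial vertex if $\pi'$ is empty.
Suppose first that item~3 provides an arrow of~$\pi'$ that starts at~$e$, with
label~$x$. We temporarily replace $x$ by $gx \in I$ and query item~1.
By~\eqref{eq:gather}, the answer is $[\pi]$. Suppose now that there is no such
arrow. If $\pi'$ ends at~$e$, then $[\pi] = [\pi']\, g$ by~\eqref{eq:gather}. If
not, then $\pi'$ never visits~$e$, so no arrow was deleted and $\pi = \pi'$. In
all cases we conclude with~\eqref{eq:path}, reading the first and last chunks.

Each operation thus costs $O(\log \log n)$ plus $O(1)$ operations on the
structure for~$I$. This completes the induction and proves
Theorem~\ref{thm:ubsg}.

\section{Dynamic Word Problem for Semigroups in $\LZG$}
\label{sec:zg}

\subparagraph*{Upper bound.}
Our goal is the following result:

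\begin{thm}
  \label{thm:ubzg}
  Every semigroup $S \in \LZG$ has a dynamic word problem in $O(1)$.
\end{thm}

We will show that the value of a path can be computed from the number of
occurrences of each arrow and from the order of a bounded number of rare arrows.

Let $\pi$ be a path and $F$ a set of arrows. An \emph{$F$-path} is a possibly
empty path that only uses arrows of~$F$, and an \emph{$F$-loop} is defined
likewise. Write
\[
  \pi = \sigma_0 \, \tau_1 \, \sigma_1 \cdots \tau_r \, \sigma_r ,
\]
where the $\sigma_i$ are $F$-paths and the $\tau_i$ are arrows outside~$F$. Let
$n_t$ be the number of occurrences in~$\pi$ of an arrow~$t$. We say that $F$ is
\emph{frequent} in~$\pi$ if $n_t > \card{S}\,(r+1)$ for all $t \in F$.

\begin{lem}
  \label{lem:gap}
  From the counts $n_t$, we can find in time $O(1)$ a set $F$ that is frequent
  in~$\pi$ and for which $r < N^A$, where $A$ is the number of arrows of the
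  graph.
\end{lem}

\begin{proof}
  Start with the set of all arrows, for which $r = 0$. As long as some $t \in F$
  has $n_t \leq \card{S}\,(r+1)$, remove it from~$F$ and add $n_t$ to~$r$. There
  are at most $A$ removals, and each multiplies $r+1$ by at most
  $\card{S} + 1 = N$.
\end{proof}

From now on, $F$ is frequent in~$\pi$. The definition is designed for the next
lemma.

\begin{lem}
  \label{lem:pump}
  For each $t \in F$, there are an $F$-loop $\lambda_t$ whose first arrow
  is~$t$, and a prefix $\pi_t$ of~$\pi$ that ends at the source of~$t$, such
  that $[\pi_t]\,[\lambda_t] = [\pi_t]$.
\end{lem}

\begin{proof}
  Some $\sigma_i$ contains more than $\card{S}$ occurrences of~$t$. Among the
  prefixes of~$\pi$ that stop just before these occurrences, two have the same
  value. Call them $\pi_t$ and $\pi_t \lambda_t$.
\end{proof}

For a vertex~$e$, let $M_e$ be the set of values of the $F$-loops at~$e$. It is
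a submonoid of $eSe$. Its idempotents satisfy $z = z^{\omega+1}$, so they are
central in $eSe$. Their product $\eps_e$ is therefore an idempotent of~$M_e$,
which depends only on $F$ and~$e$, and which satisfies
\begin{equation}
  \label{eq:absorb}
  \eps_e\, x^\omega = x^\omega \eps_e = \eps_e \qquad \text{for all } x \in M_e .
\end{equation}
The key step is that these idempotents can be inserted everywhere.

\begin{lem}
  \label{lem:saturate}
  Inserting $\eps_e$ at every visit of every vertex~$e$ in~$\pi$ does not change
  the value.
\end{lem}

\begin{proof}
  We use the following \emph{copy rule}: if a path contains an arrow $(e,z,e)$
  with $z$ idempotent, then inserting $z$ at any visit of~$e$ preserves its
  value. Indeed, this is clear next to the existing arrow, and
  Lemma~\ref{lem:move} applies because $z$ is central in $eSe$.

  For each $t \in F$, let $z_t = [\lambda_t]^\omega$, and write the path
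  $\lambda_t^\omega$ as $t \mu_t$. Let $\pi^+$ be obtained from~$\pi$ by
  inserting each $z_t$ at the end of the prefix~$\pi_t$. As
  $[\pi_t]\, z_t = [\pi_t]$, evaluating from left to right shows that
  $[\pi^+] = [\pi]$.

  Now let $\rho$ be any path that contains all the arrows~$z_t$, and let
  $\rho = \rho_1 \rho_2$ be a visit of a vertex~$e$. Choose an $F$-loop
  $t_1 \cdots t_k$ at~$e$ with value~$\eps_e$. By the copy rule, we can insert
  $z_{t_1}$ at the visit and then replace the new arrow by the path
  $t_1 \mu_{t_1}$, which has the same value. Right after $t_1$, there is now a
  visit of the source of~$t_2$. There we can insert $z_{t_2}$ and replace it by
  $t_2 \mu_{t_2}$, and so on. The arrows of~$\rho$ remain in place throughout,
  so the copy rule applies at each step. After $k$ steps we have inserted the
  loop
  \[
    \ell = t_1 \cdots t_k \, \mu_{t_k} \cdots \mu_{t_1}
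  \]
  without changing the value. The same argument applies to the path
  $\rho_1 \eps_e \rho_2$, at the visit that follows~$\eps_e$. Moreover
  $\eps_e [\ell] = [\ell]$, because $\ell$ begins with a loop of value~$\eps_e$.
  Hence
  \[
    [\rho_1 \rho_2] = [\rho_1 \,\ell\, \rho_2]
    = [\rho_1 \,\eps_e\, \ell\, \rho_2] = [\rho_1 \,\eps_e\, \rho_2].
  \]

  Starting from~$\pi^+$, we can thus insert the $\eps_e$ one after the other at
  all the visits of~$\pi$, without changing the value. Finally, each $z_t$ is
  absorbed by the $\eps_e$ inserted at the same visit, by~\eqref{eq:absorb}.
\end{proof}

We next use the $\eps_e$ to turn each arrow of~$F$ into a central loop. By
Lemma~\ref{lem:pump}, every arrow of~$F$ lies on an $F$-loop, so reachability by
$F$-paths is an equivalence relation on the vertices. Choose a \emph{base}
vertex in each class. For a vertex~$e$ with base~$b$, let $\alpha_e$ be the
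value of some $F$-path from $b$ to~$e$, let $\gamma$ be the value of some
$F$-path from $e$ to~$b$, and set
\[
  \beta_e = \eps_e \, (\gamma \eps_b \alpha_e)^{\omega-1} \, \gamma \eps_b .
\]
Then $\beta_e$ is the value of an $F$-path from $e$ to~$b$. Since
$\gamma \eps_b \alpha_e \in M_e$, equation~\eqref{eq:absorb} gives
\begin{equation}
  \label{eq:split}
  \beta_e \alpha_e = \eps_e .
\end{equation}
For an arrow $t = (e, x, f)$ of~$F$, the vertices $e$ and~$f$ have the same
base~$b$, which we call the base of~$t$. We set
$g_t = \alpha_e\, x\, \beta_f \in M_b$. As $\beta_f$ ends with~$\eps_b$, we have
$g_t = g_t \eps_b$. By~\eqref{eq:absorb}, it follows that
$g_t^{\omega+1} = g_t \eps_b g_t^\omega = g_t$. Hence $g_t$ is central in $bSb$,
and its positive powers repeat with period~$\omega$. All these choices can be
made as a function of~$F$ alone.

The \emph{skeleton} of~$\pi$ is the path of length $3r+2$ obtained by replacing
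each~$\sigma_i$, going from $e$ to~$f$ say, by the two arrows
$(e, \beta_e, b)\,(b, \alpha_f, f)$, where $b$ is the common base of $e$
and~$f$. Each $t \in F$ occurs in some~$\sigma_i$, so the skeleton visits the
base of~$t$. We can now state the formula.

\begin{lem}
  \label{lem:formula}
  Inserting in the skeleton, for each $t \in F$, the element $g_t^{n_t}$ at any
  one visit of the base of~$t$ gives a path of value~$[\pi]$.
\end{lem}

\begin{proof}
  Insert the $\eps_e$ in~$\pi$ according to Lemma~\ref{lem:saturate}. Consider a
  factor $\sigma_i = t_1 \cdots t_k$, with successive vertices
  $f_0, \ldots, f_k$ and labels $x_1, \ldots, x_k$. By~\eqref{eq:split}, its
  contribution to the value is now
  \[
    \eps_{f_0}\, x_1\, \eps_{f_1} \cdots x_k\, \eps_{f_k}
    = \beta_{f_0} \; g_{t_1} \cdots g_{t_k} \; \alpha_{f_k} ,
  \]
  including when $k = 0$. So we obtain the value $[\pi]$ by inserting in the
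  skeleton, for each $t \in F$, a total of $n_t$ copies of~$g_t$ at various
  visits of the base of~$t$. As $g_t$ is central, Lemma~\ref{lem:move} lets us
  move all these copies to the chosen visit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ubzg}]
  Words shorter than $N$ are evaluated directly. Otherwise, cut the word into
  chunks once and for all, and let $\pi$ be its path. For each arrow~$t$ of the
  graph, keep the count~$n_t$ and an unsorted doubly-linked list of the
  positions of~$t$ in~$\pi$, with a pointer from each position to its list item.
  This is built in linear time. An update changes one chunk, hence at most two
  arrows of~$\pi$, so it takes time $O(1)$.

  For a query, compute $F$ by Lemma~\ref{lem:gap}. The lists of the arrows
  outside~$F$ contain $r = O(1)$ positions in total, and sorting them gives
  $\tau_1, \ldots, \tau_r$. These arrows and the endpoints of~$\pi$ determine
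  the endpoints of each~$\sigma_i$. The bases and the elements $\alpha_e$,
  $\beta_e$, and $g_t$ are read from a constant-size table indexed by~$F$. We
  thus know the skeleton, and we get each $g_t^{n_t}$ from $n_t \bmod \omega$.
  Lemma~\ref{lem:formula} then gives $[\pi]$ in time $O(1)$, and we conclude
  with~\eqref{eq:path}.
\end{proof}

\subparagraph*{Lower bound.}
An idempotent that is not central lets us detect a zero in a prefix.

\begin{thm}
  \label{thm:lbzg}
  If $S \in \SG \setminus \LZG$, then prefix-$U_1$ reduces to the dynamic word
  problem for~$S$.
\end{thm}

\begin{proof}
  Some local monoid $eSe$ contains elements $x$ and~$y$ such that
  $x^{\omega+1} y \neq y x^{\omega+1}$. Let $f = x^\omega$. If we had $fy = yf$,
  then the equation of~$\SG$ would give
  $x^{\omega+1} y = x^{\omega+1} y f = f y x^{\omega+1} = y x^{\omega+1}$. So
  $fy \neq yf$, and one of these two elements differs from $fyf$.

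  Assume that $yf \neq fyf$; in the other case, we write the word below from
  right to left. Represent $n$ bits by the word
  $c_1\, e\, c_2\, e \cdots c_n\, e\, f$, where $c_i = f$ if the $i$-th bit
  is~$0$ and $c_i = e$ otherwise. For a query on the first $j$ bits, write $y$
  at position~$2j$, query the product, and restore the letter~$e$. The answer is
  $fyf$ if one of these bits is~$0$, and $yf$ otherwise.
\end{proof}

\section{Dynamic Membership for Languages}
\label{sec:languages}

It remains to pass from semigroups to languages.

\begin{prp}
  \label{prp:stable}
  The dynamic membership problem for a regular language~$L$ and the dynamic word
  problem for its stable semigroup $S = \eta(\Sigma^s)$ reduce to each other.
\end{prp}

\begin{proof}
  To maintain membership, write the input word as $u_1 \cdots u_m v$ with
  $\card{u_i} = s$ and $\card{v} < s$, and maintain the product of
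  $\eta(u_1), \ldots, \eta(u_m)$ in~$S$ if $m > 0$. An update changes at most
  one of these elements. Multiplying by $\eta(v)$ gives the image of the input
  word under~$\eta$, which tells us whether the word is in~$L$.

  Conversely, choose for each $a \in S$ a word $u_a \in \Sigma^s$ with
  $\eta(u_a) = a$. For any two distinct $a, a' \in S$, choose a pair of words
  $(p,q)$ such that exactly one of $p u_a q$ and $p u_{a'} q$ is in~$L$. Given
  $a_1, \ldots, a_n \in S$, keep one membership structure on the word
  $p\, u_{a_1} \cdots u_{a_n}\, q$ for each chosen pair. An update becomes $s$
  updates in each structure. The answers of the structures depend only on the
  product $a_1 \cdots a_n$, and they determine it by our choice of pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prp:stable}, it suffices to prove the three claims for the
  dynamic word problem for the stable semigroup~$S$ of~$L$. For $S \in \LZG$, we
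  apply Theorem~\ref{thm:ubzg}. For $S \in \SG \setminus \LZG$, we apply
  Theorems~\ref{thm:ubsg} and~\ref{thm:lbzg}. For $S \notin \SG$, the upper
  bound is Proposition~\ref{prp:general}, and the lower bound follows from
  Theorems~\ref{thm:lbsg} and~\ref{thm:fs}.
\end{proof}

\section{Extensions and Future Work}
\label{sec:extensions}

\subparagraph*{Semigroups and monoids.}
Sections~\ref{sec:sg} and~\ref{sec:zg} apply to arbitrary finite semigroups, not
only to stable ones. They therefore also reprove the classifications
of~\cite{AJP} for semigroups and for monoids, since a monoid is in $\LZG$ iff it
is in~$\ZG$.

\subparagraph*{Locality.}
Lemma~\ref{lem:gap} only removes arrows that occur at most $N^A$ times. By
Lemma~\ref{lem:formula}, the value of a path over a semigroup of $\LZG$ is thus
determined by its endpoints, by the set of arrows that occur at most $N^A$ times
and the subsequence that they form, and by the counts of the other arrows
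modulo~$\omega$. It is to a statement of this form that~\cite{AP} reduces the
locality of~$\ZG$, so Section~\ref{sec:zg} may be of use beyond dynamic
problems.

\subparagraph*{Open questions.}
Our proof does not bear on whether prefix-$U_1$ can be solved in constant time,
so the separation between the first two cases of Theorem~\ref{thm:main} remains
conditional. It also leaves open the exact complexity of each language of
$\QSG \setminus \QLZG$.

\end{document}
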